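\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ba}{{\bf a}}
\newcommand{\bu}{{\bf u}}

\begin{document}

\title{The optimal bound on the resurgence of squarefree monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a squarefree monomial ideal of big height at most $c$ that is
generated in degrees at most $\omega$. We prove that $I^{(m)}\subseteq I^r$
whenever $m/r\geq c\omega/(c+\omega-1)$. The known uniform containments have
slopes $c$ and $\omega$. The new slope is smaller than both, by a factor
approaching two when $c=\omega$, and it is optimal for every pair $(c,\omega)$.
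For $c,\omega\geq 2$, the only ideal whose resurgence equals
$c\omega/(c+\omega-1)$ is the Stanley-Reisner ideal of a uniform matroid.
For ideals generated in one degree, the containment lifts the Chudnovsky-like
bound of Bocci et al.\ from initial degrees to the ideals themselves. It also
answers a question of DiPasquale, Fouli and Kumar, who asked for the same bound
on the asymptotic resurgence. As applications, we treat equidimensional unions
of coordinate subspaces and ideals generated by squarefree monomials in a
regular sequence.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $I$ be a nonzero proper homogeneous ideal of $R=k[x_1,\ldots,x_n]$, where $k$
is a field. The containment problem asks which symbolic powers $I^{(m)}$ lie in
which ordinary powers $I^r$. Ein, Lazarsfeld and Smith \cite{ELS} and Hochster
and Huneke \cite{HH} showed that $I^{(cr)}\subseteq I^r$ for all $r$, where $c$ is
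the {\it big height} of $I$, the largest height of an associated prime. The best
slope for an individual ideal is its {\it resurgence}
\[\rho(I)=\sup\{m/r ~|~ I^{(m)}\not\subseteq I^r\},\]
defined by Bocci and Harbourne \cite{BH}. Guardo, Harbourne and Van Tuyl
\cite{GHVT} introduced the smaller {\it asymptotic resurgence} $\rho_a(I)$. Both
are bounded below by $\alpha(I)/\widehat\alpha(I)$, where $\alpha(I)$ is the least
degree of a nonzero form in $I$ and
$\widehat\alpha(I)=\lim_m\alpha(I^{(m)})/m$ is the Waldschmidt constant.

With this lower bound as motivation, Bocci et al.\ \cite{B+} expressed the
Waldschmidt constant of a squarefree monomial ideal as the value of a linear
program. They used the program to prove the Chudnovsky-like inequality
\begin{equation}\label{eq:chud}
\widehat\alpha(I)\geq\frac{\alpha(I)+c-1}{c},
\end{equation}
and they observed that it is an equality for the Stanley-Reisner ideal $I_{N,c}$
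of a uniform matroid. This ideal, also known as the monomial star configuration,
is the intersection of all primes generated by $c$ of the variables
$x_1,\ldots,x_N$. It is generated by the squarefree monomials of degree
$\omega=N-c+1$ in these variables, and its resurgence is
\[\rho_{c,\omega}:=\frac{c\,\omega}{c+\omega-1}\]
(see \cite{LM}). For ideals generated in degree $\omega$, inequality
\eqref{eq:chud} says that $\alpha(I)/\widehat\alpha(I)\leq\rho_{c,\omega}$. In
other words, a comparison of initial degrees can never show that $I$ behaves worse
than the uniform matroid. This leaves open whether $I$ can behave worse.

The known upper bounds are considerably larger than $\rho_{c,\omega}$. Let $I$ be
a squarefree monomial ideal of big height $c\geq2$ generated in degrees at most
$\omega$. Harbourne's containment $I^{(cr-c+1)}\subseteq I^r$ holds for $I$
\cite[Example 8.4.5]{Primer}. H\`a and Trung \cite{HT} proved that
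$I^{(\omega r-\omega+1)}\subseteq I^r$, and the resulting bound
$\rho(I)\leq\omega$ was also obtained by DiPasquale, Francisco, Mermin and Schweig
\cite{DFMS}. DiPasquale and Drabkin \cite{DD} showed that $\rho(I)<c$ and
$\rho_a(I)\leq c-1/n$, and Jayanthan, Kumar and Mukundan \cite{JKM} replaced $n$
here by a chromatic number. The closest work to ours is by DiPasquale, Fouli and
Kumar. In \cite[Section 4]{DFK} they combined \eqref{eq:chud} with a contraction
formula to prove $\rho_a(I)\leq\rho_{c,\omega}$ for facet ideals of matroids, and
in \cite[Section 7]{DFK} they asked whether this holds for all squarefree monomial
ideals.

We prove that the bound holds for all squarefree monomial ideals, and that it
holds for the resurgence itself.

\begin{theorem}[{Theorem \ref{thm:main}}]\label{thm:A}
Let $I$ be a squarefree monomial ideal of big height at most $c$, generated in
degrees at most $\omega$. Then
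\[I^{(m)}\subseteq I^r \quad\text{whenever}\quad
\frac mr\geq\frac{c\,\omega}{c+\omega-1}.\]
\end{theorem}

There is no error term, and the slope does not depend on the number of variables.
For $c=\omega$ it is $c^2/(2c-1)$, roughly half of the slope known before. The
theorem cannot be improved, and its extremal ideal is unique.

\begin{theorem}[{Theorem \ref{thm:extremal}}]\label{thm:B}
Let $I$ be as in Theorem \ref{thm:A}, with $c,\omega\geq2$, and set
$N=c+\omega-1$. Then $\rho_a(I)\leq\rho(I)\leq\rho_{c,\omega}$. Either invariant
equals $\rho_{c,\omega}$ if and only if $I=I_{N,c}R$ after a permutation of the
variables.
\end{theorem}

After the preliminaries of Section 2, we treat a fractional version of the problem
in Section 3. It is a statement about a linear program, and we solve it by
complementary slackness. The fractional version does not formally imply Theorem
\ref{thm:A}, because it only controls the integral closures of the powers $I^r$.
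Indeed, there are squarefree monomial ideals with $I^{(m)}=\overline{I^m}$ for all
$m$ and arbitrarily large resurgence (Example \ref{ex:gap}).

Sections 4 and 5 contain the proof of Theorem \ref{thm:A}. Given a monomial, we
divide it by as many generators of $I$ as possible, and among all ways of doing so
we choose one of least cost. The cost function, built in Section 4, takes the
place of a solution of the dual linear program. In Section 5 we show that
minimality of the cost attaches a minimal prime of $I$ to each of the chosen
generators. On average, the monomial vanishes to small order along these primes.
The form of the cost is that of Rosenthal's potential \cite{Ros}, and optimizing an
auxiliary function in this way is in the spirit of non-oblivious local search
\cite{KMSV}.

Section 6 contains the proof of Theorem \ref{thm:B} and some applications. For
example, among all equidimensional unions of coordinate subspaces of a given
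codimension, the union of all of them has the largest resurgence.

\section{Background Definitions and Results}\label{sec:background}

From now on $I\subseteq R=k[x_1,\ldots,x_n]$ is a nonzero proper squarefree
monomial ideal, and $k$ is any field.

\subsection{Covers and packings}
Let $H$ be the hypergraph on $V=\{1,\ldots,n\}$ whose {\it edges} are the supports
of the minimal generators of $I$. No edge contains another. A {\it cover} is a
subset of $V$ that meets every edge. The minimal primes of $I$ are the ideals
$\langle x_i ~|~ i\in B\rangle$ with $B$ a minimal cover. So the hypotheses of
Theorem \ref{thm:A} say that
\begin{equation}\label{eq:hyp}
|E|\leq\omega \text{ for every edge } E,\qquad
|B|\leq c \text{ for every minimal cover } B.
\end{equation}

For $\ba\in\mathbb R_{\geq0}^n$ and $X\subseteq V$ write $\ba(X)=\sum_{i\in X}a_i$,
and set
\[\tau(\ba)=\min\{\ba(C) ~|~ C \text{ is a cover}\}.\]
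For $\ba\in\mathbb N^n$, a {\it packing} is a finite sequence of edges, with
repetitions allowed, in which each vertex $i$ occurs at most $a_i$ times. Let
$\nu(\ba)$ be the largest length of a packing. Its relaxation $\nu^*(\ba)$, defined
for all $\ba\in\mathbb R_{\geq0}^n$, is the common value of the dual linear programs
\begin{align}
&\text{maximize } \textstyle\sum_E \pi_E &&\text{subject to } \pi_E\geq0
\text{ and } \textstyle\sum_{E\ni i}\pi_E\leq a_i \text{ for all } i,
\label{eq:primal}\\
&\text{minimize } \bu^T\ba &&\text{subject to } \bu\geq{\bf 0}
\text{ and } \bu(E)\geq1 \text{ for all edges } E. \label{eq:dual}
\end{align}
Note that $\nu^*(\ba)=0$ if and only if $\tau(\ba)=0$.

\subsection{Symbolic powers and resurgence}
The numbers above decide membership in the various powers of $I$.

\begin{lemma}[{\cite[Section 1]{HT}, see also \cite[Lemma 2.6]{B+}}]\label{lem:member}
Let $\ba\in\mathbb N^n$. Then $x^{\ba}\in I^{(m)}$ if and only if $\tau(\ba)\geq m$,
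and $x^{\ba}\in I^r$ if and only if $\nu(\ba)\geq r$. Moreover,
$x^{\ba}$ lies in the integral closure $\overline{I^r}$ if and only if
$\nu^*(\ba)\geq r$.
\end{lemma}

The asymptotic resurgence is
$\rho_a(I)=\sup\{m/r ~|~ I^{(mt)}\not\subseteq I^{rt}\text{ for all }t\gg0\}$.
By \cite[Theorem 1.2]{GHVT},
\begin{equation}\label{eq:GHVT}
\alpha(I)/\widehat\alpha(I)\leq\rho_a(I)\leq\rho(I).
\end{equation}

\subsection{Truncated exponents}\label{sub:trunc}
Until the end of Section 5 we fix integers $c,\omega\geq2$ satisfying
\eqref{eq:hyp}, unless stated otherwise. Put
\[N=c+\omega-1,\qquad q=\frac{\omega}{\omega-1}\in(1,2],\qquad y=\frac{\omega-1}{N}.\]
Given a real number $r>0$, define
\[\theta=qy^2r=\frac{\omega(\omega-1)}{N^2}\,r,\qquad
\lambda=(1-y)^2r=\frac{c^2}{N^2}\,r,\qquad g(t)=\max\{t-\theta,0\}.\]
Then $0<\theta<r$ and
\begin{equation}\label{eq:total}
c\theta+\omega\lambda=r\rho_{c,\omega}.
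\end{equation}
When $\ba$ is fixed we write $g(X)=\sum_{i\in X}g(a_i)$. Every cover $C$ contains a
minimal cover, which has at most $c$ elements, and $t\leq\theta+g(t)$ for all $t$.
Therefore
\begin{equation}\label{eq:cover}
\tau(\ba)\leq c\theta+g(C)\quad\text{for every cover } C.
\end{equation}
This is the only way in which the big height enters the proof of Theorem
\ref{thm:A}.

\begin{lemma}\label{lem:identities}
Let $0<t\leq r$.
\begin{enumerate}
\item[$(i)$] We have $g(t)\left(\frac{r-t}{t}+\frac1\omega\right)\leq\lambda$, with
equality only if $t=\omega r/N$. In particular $g(t)\leq g(r)<\omega\lambda$.
\item[$(ii)$] If $g(t)>0$, then
$(\omega-1)g(t)\frac{r-t}{t}=\omega\lambda-(r-t)-\frac{\omega}{t}(t-yr)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(i)$ is clear if $g(t)=0$. Otherwise it follows from the identity
\[(t-\theta)\left(\frac{r-t}{t}+\frac1\omega\right)=\lambda-\frac{(t-qyr)^2}{qt},\]
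since $qy=\omega/N<1$. This identity and the one in $(ii)$ are verified by
expanding both sides, using $\theta=qy^2r$, $\lambda=(1-y)^2r$ and
$(\omega-1)q=\omega$.
\end{proof}

\section{The fractional problem and its extremal case}\label{sec:LP}

We first compare $\tau$ with $\nu^*$. The argument is a model for Section 5, and
its equality case is needed for Theorem \ref{thm:B}.

\begin{theorem}\label{thm:fractional}
For every $\ba\in\mathbb R_{\geq0}^n$ we have
$\tau(\ba)\leq\rho_{c,\omega}\,\nu^*(\ba)$. If equality holds for some $\ba$ with
$\nu^*(\ba)>0$, then the edges of $H$ are exactly the $\omega$-subsets of a set of
$N$ vertices.
\end{theorem}

\begin{proof}
After scaling we may assume $\nu^*(\ba)=1$. We use the notation of Subsection
\ref{sub:trunc} with $r=1$. Let $(\pi_E)$ and $\bu$ be optimal solutions of
\eqref{eq:primal} and \eqref{eq:dual}, and let $S=\{i ~|~ u_i>0\}$. We regard
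$(\pi_E)$ as the distribution of a random edge. By complementary slackness, a
vertex $i\in S$ lies in this edge with probability $a_i$, and $\bu(E)=1$ whenever
$\pi_E>0$.

Suppose $\pi_E>0$, and choose $z\in E\cap S$ with $a_z$ minimal. The set
$(S\setminus E)\cup\{z\}$ is a cover, because an edge $E'$ disjoint from it would
satisfy $\bu(E')\leq\bu(E)-u_z<1$. By the choice of $z$, and because
$g(a_z)<\omega\lambda$,
\begin{equation}\label{eq:light}
g(a_z)\leq\frac{1}{\omega}\,g(E\cap S)+(\omega-|E\cap S|)\lambda,
\end{equation}
and the inequality is strict if $|E\cap S|<\omega$. Apply \eqref{eq:cover} to this
cover and take the expectation over $E$. We obtain
\[\tau(\ba)\leq c\theta+\sum_{i\in S}g(a_i)\left(1-a_i+\frac{a_i}{\omega}\right)
+\big(\omega-\ba(S)\big)\lambda.\]
By Lemma \ref{lem:identities}$(i)$, the $i$-th summand is at most $a_i\lambda$.
Hence $\tau(\ba)\leq c\theta+\omega\lambda=\rho_{c,\omega}$.

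Now assume that equality holds. Then $|E\cap S|=\omega$ whenever $\pi_E>0$, so
$\ba(S)=\omega$. Also $a_i=\omega/N$ for every $i$ in
$S^+=\{i\in S ~|~ a_i>0\}$. It follows that $|S^+|=N$, and $\bu^T\ba=1$ gives
$\bu(S^+)=N/\omega$.

Let $X$ be an $\omega$-subset of $S^+$. Since
$\ba(S\setminus X)=(c-1)\omega/N<\tau(\ba)$, the set $S\setminus X$ is not a cover.
So there is an edge $E_X$ with $E_X\cap S\subseteq X$, and
$1\leq\bu(E_X)\leq\bu(X)$. The average of $\bu(X)$ over all such $X$ is $1$, so
both inequalities are equalities. Thus $X\subseteq E_X$, and $E_X=X$ by
\eqref{eq:hyp}. Hence every $\omega$-subset of $S^+$ is an edge, and these are the
only edges contained in $S^+$.

Suppose that $E'$ is a further edge. Then $|E'\cap S^+|\leq\omega-1$, so there is a
$c$-subset $C$ of $S^+\setminus E'$. The set $C\cup(V\setminus S^+)$ is a cover;
let $B$ be a minimal cover contained in it. Since $B$ meets every $\omega$-subset
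of $S^+$, it has at least $c$ elements in $S^+$, so $C\subseteq B$. Then $B=C$ by
\eqref{eq:hyp}. But $C$ does not meet $E'$, a contradiction.
\end{proof}

\begin{remark}
By Lemma \ref{lem:member}, Theorem \ref{thm:fractional} gives
$I^{(m)}\subseteq\overline{I^r}$ for $m/r\geq\rho_{c,\omega}$. The symmetry of the
bound in $c$ and $\omega$ agrees with Villarreal's theorem \cite{V} that $I$ and
its Alexander dual have the same asymptotic resurgence.
\end{remark}

The next example, which uses a standard substitution of hypergraphs, shows that
$\nu^*$ gives little information about $\nu$.

\begin{example}\label{ex:gap}
Let $H_1$ be the hypergraph whose vertices are the six edges of $K_4$ and whose
edges are the four triangles. It is well known that $\tau=\nu^*$ for $H_1$ (see
\cite{Cor}, where it is called $Q_6$), while $\tau({\bf 1})=2$ and
$\nu({\bf 1})=1$. Form $H_{j+1}$ by replacing each vertex of $H_1$ by its own copy
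of $H_j$. Thus an edge of $H_{j+1}$ consists of one edge from each of the three
copies that correspond to a triangle. For $f\in\{\tau,\nu,\nu^*\}$ the definitions
give
\[f_{H_{j+1}}(\ba)=f_{H_1}\big(f_{H_j}(\ba^1),\ldots,f_{H_j}(\ba^6)\big),\]
where $\ba^1,\ldots,\ba^6$ are the restrictions of $\ba$ to the six copies. By
induction $\tau=\nu^*$ for $H_j$, while $\tau({\bf 1})=2^j$ and $\nu({\bf 1})=1$.
So the edge ideal $J$ of $H_j$ satisfies $J^{(m)}=\overline{J^m}$ for all $m$, and
yet $\rho(J)\geq2^{j-1}$.
\end{example}

\section{A cost function for packings}\label{sec:cost}

This section is purely numerical. Fix an integer $s\geq1$, which will be the length
of a longest packing, and use the notation of Subsection \ref{sub:trunc} with
$r=s+1$. For integers $1\leq t\leq s$ define
\[\kappa(t)=\frac{s\,g(t)}{t}-\lambda,\qquad
\sigma(t)=\lambda-\frac{(s-t)g(t)}{t}.\]
Then $g(t)=\sigma(t)+\kappa(t)$. In particular $\sigma(s)=\lambda$ and
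$\kappa(s)=g(s)-\lambda$.

\begin{lemma}\label{lem:kappa}
The function $\kappa$ is nondecreasing, and the following hold.
\begin{enumerate}
\item[$(i)$] $\sigma(t)>g(t)/\omega$ and $q\kappa(t)\leq g(t)(1-q/t)$ for
$1\leq t\leq s$.
\item[$(ii)$] $\kappa(s)\leq(\omega-1)g(s)/\omega<(\omega-1)\lambda$.
\item[$(iii)$] If $\theta\leq s-2$, then $\sigma'=\lambda-g(s)/(s-1)$ satisfies
$\sigma'\geq0$ and $(\omega-1)\sigma'\geq\kappa(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity holds because $g(t)/t=\max\{1-\theta/t,0\}$. By Lemma
\ref{lem:identities}$(i)$ we have $\sigma(t)\geq g(t)/\omega+g(t)/t$, and
$\sigma(t)=\lambda>0$ when $g(t)=0$. Both parts of $(i)$ follow, since
$\kappa=g-\sigma$ and $1-1/\omega=1/q$. Part $(ii)$ follows from $(i)$ and
$g(s)<\omega\lambda$.

For $(iii)$ write $g=g(s)$. Then $g\geq2$ and $g(s-1)=g-1$. Lemma
\ref{lem:identities}$(i)$ at $t=s-1$ gives
$\lambda\geq2(g-1)/(s-1)\geq g/(s-1)$, so $\sigma'\geq0$. The second claim is
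equivalent to
\[\omega\lambda\geq g+\frac{\omega-1}{s-1}\,g.\]
If $\omega\leq s$, then $\frac{\omega-1}{s-1}\leq\frac{\omega}{s}$, and the claim
follows from Lemma \ref{lem:identities}$(i)$ at $t=s$. If $\omega>s$, then Lemma
\ref{lem:identities}$(ii)$ at $t=s-1$ gives
\[\omega\lambda\geq2+2(g-1)\frac{\omega-1}{s-1}
=g+\frac{\omega-1}{s-1}\,g+(g-2)\left(\frac{\omega-1}{s-1}-1\right),\]
and the last term is nonnegative.
\end{proof}

We now define the costs. They depend on a parameter $h\in\{s-1,s\}$ with $h\geq1$,
which will bound the exponents of the variables that a packing uses up. Put
$K=\kappa(h)$. For each integer $1\leq t\leq s$ set $v_t(1)=0$, and for
$1\leq j<t$ define recursively
\begin{equation}\label{eq:cost}
\sigma_t(j)=\max\left\{\frac{g(t)}{\omega},\ \frac{K-v_t(j)}{\omega-1}\right\},
\qquad
v_t(j+1)=\frac{j}{s-j}\big(\lambda-\sigma_t(j)\big).
\end{equation}
The number $v_t(j)$ will be the cost of using a variable with exponent $t$ for the
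$j$-th time.

\begin{lemma}\label{lem:cost}
Let $1\leq t\leq s$.
\begin{enumerate}
\item[$(i)$] $0=v_t(1)\leq v_t(2)\leq\cdots\leq v_t(t)$.
\item[$(ii)$] $(\omega-1)\sigma(t)+v_t(t)>K$.
\item[$(iii)$] If $h=s-1$ or $\theta>s-2$, then $v_t(t)>q\kappa(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=v_t$. If $v(j)\geq0$, then $\sigma_t(j)<\lambda$ by Lemmas
\ref{lem:identities}$(i)$ and \ref{lem:kappa}$(ii)$, so $v(j+1)>0$. If
$v(j)\geq v(j-1)$, then $\sigma_t(j)\leq\sigma_t(j-1)$, and hence
$v(j+1)\geq v(j)$. This proves $(i)$ and shows that $\sigma_t$ is nonincreasing.

Put $P=(\omega-1)\lambda-K$, so that
\begin{equation}\label{eq:P}
P=\omega\lambda-g(s)+\big(\kappa(s)-K\big)\geq\omega\lambda-g(s).
\end{equation}
One of the following two alternatives holds.

(A) Either $t=1$, or $\sigma_t(t-1)=g(t)/\omega$. Then, by Lemma
\ref{lem:identities}$(i)$,
\begin{equation}\label{eq:A}
v(t)=\frac{t-1}{r-t}\left(\lambda-\frac{g(t)}{\omega}\right)
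\geq g(t)\left(1-\frac1t\right).
\end{equation}

(B) We have $t\geq2$ and $\sigma_t(t-1)>g(t)/\omega$. Then the maximum in
\eqref{eq:cost} is attained by the second term for every $j<t$, so
\begin{equation}\label{eq:B}
(\omega-1)(r-j)\,v(j)=(j-1)\big(P+v(j-1)\big)\qquad\text{for } 2\leq j\leq t.
\end{equation}
In this case $t\leq s-1$, because $K\leq(\omega-1)g(s)/\omega$ by Lemma
\ref{lem:kappa}$(ii)$.

\medskip
{\it Proof of $(ii)$.} First suppose that $j\leq t$ satisfies $g(j)>0$ and
$v(j)\geq g(j)-1$. Then $g(s)=g(j)+s-j$, so \eqref{eq:P} and Lemma
\ref{lem:identities}$(ii)$ give
\begin{equation}\label{eq:step}
P+v(j)\geq\omega\lambda-(r-j)\geq(\omega-1)g(j)\frac{r-j}{j}.
\end{equation}
We claim that $v(t)\geq g(t)-1$. In case (A) this follows from \eqref{eq:A}. In
case (B) we show $v(j)\geq g(j)-1$ by induction on $j$. This is clear when
$g(j)\leq1$, in particular for $j=1$. If $j<t$ and $g(j+1)>1$, then
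$g(j)=g(j+1)-1>0$, and \eqref{eq:B} and \eqref{eq:step} give $v(j+1)\geq g(j)$.
This proves the claim.

If $g(t)=0$, then $\sigma(t)=\lambda$ and $(ii)$ follows from Lemma
\ref{lem:kappa}$(ii)$. If $g(t)>0$, then \eqref{eq:step} applies with $j=t$, and
\[(\omega-1)\sigma(t)+v(t)-K=P+v(t)-(\omega-1)g(t)\frac{s-t}{t}>0.\]

\medskip
{\it Proof of $(iii)$.} If $g(t)=0$, then $\kappa(t)<0\leq v(t)$. If $g(t)>0$, it
suffices by Lemma \ref{lem:kappa}$(i)$ to show that $v(t)>g(t)(1-q/t)$. In case (A)
this follows from \eqref{eq:A}, as $q>1$. In case (B) we prove by induction on
$j\leq t$ that
\begin{equation}\label{eq:induct}
v(j)\geq g(j)\left(1-\frac qj\right),\quad\text{with strict inequality if } g(j)>0.
\end{equation}
This is clear if $j=1$ or $g(j)=0$. So let $j\geq2$ and $g:=g(j)>0$. Put $d=r-j$,
and note that $d\geq2$ because $j\leq t\leq s-1$. Put also
\[Q=\frac{\omega}{j}(j-yr)^2,\qquad X=\kappa(s)-K\geq0.\]
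By Lemma \ref{lem:identities}$(ii)$,
\[(\omega-1)\,d\,g\left(1-\frac qj\right)
=\frac{gd}{j}\big((\omega-1)(j-1)-1\big)
=(j-1)(\omega\lambda-d-Q)-\frac{gd}{j}.\]
By \eqref{eq:P} we have $P=\omega\lambda-d-(g-1)+X$. Comparing with \eqref{eq:B},
we see that \eqref{eq:induct} is equivalent to
\[\Delta:=(j-1)\big(v(j-1)-(g-1)+X+Q\big)+\frac{gd}{j}>0.\]
This is clear if $g\leq1$, so assume $g>1$. Then $\theta<j-1\leq s-2$. The
hypothesis of $(iii)$ forces $h=s-1$, so $X=\theta/(s-1)$, and therefore
$(j-1)X>\theta j/r-1$. Moreover $g(j-1)=g-1$, so the induction hypothesis gives
$(j-1)\big(v(j-1)-(g-1)\big)\geq-q(g-1)$. Hence
\begin{equation}\label{eq:Delta}
\Delta>(j-1)Q+\frac{\theta j}{r}+g\left(\frac dj-q\right)+(q-1).
\end{equation}
If $d\geq qj$, we are done. Otherwise the numbers
\[z=\frac jr,\qquad A=(1+q)z-1=\frac{qj-d}{r},\qquad M=\omega(j-1),\qquad
L=q(z^2+A)\]
are all positive. Multiply \eqref{eq:Delta} by $z/r$ and substitute
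$\theta=qy^2r$ and $g=(z-qy^2)r$ to get
\[\frac zr\,\Delta>M(z-y)^2+Ly^2-zA+\frac{(q-1)z}{r}.\]
Now $M(z-y)^2\geq2A(z-y)-A^2/M$ and $Ly^2\geq2Ay-A^2/L$. Since $d\geq2\geq q$, we
have $A\leq q(j-1)/r$, so $A/M\leq q/(\omega r)=(q-1)/r$. Writing $u=A-z=qz-1$, we
conclude that
\begin{equation}\label{eq:last}
\frac zr\,\Delta>A\left(z-\frac AL\right)-\frac{(q-1)u}{r}
=A\,\frac{qz^3+uA}{L}-\frac{(q-1)u}{r}.
\end{equation}

Suppose $u\leq0$. Since $A>0$, we have $qz>q/(1+q)>1/2$. Hence
$uA=u(u+z)\geq-z^2/4>-qz^3$, and the right side of \eqref{eq:last} is positive.

Suppose $u>0$. Since $qz>u$, we have $qz^3+uA>u(z^2+A)=uL/q$. Also $A>z\geq2/r$.
So the right side of \eqref{eq:last} exceeds $\frac ur\big(\frac2q-(q-1)\big)$,
which is nonnegative because $q\leq2$. In both cases $\Delta>0$.
\end{proof}

\section{The containment theorem}\label{sec:main}

We can now prove the integral analogue of Theorem \ref{thm:fractional}.

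\begin{theorem}\label{thm:packing}
Let $c,\omega\geq2$, and let $H$ be a hypergraph whose edges have at most $\omega$
elements and whose minimal covers have at most $c$ elements. Then for every
$\ba\in\mathbb N^n$,
\[\tau(\ba)<\frac{c\,\omega}{c+\omega-1}\,\big(\nu(\ba)+1\big).\]
\end{theorem}

\begin{proof}
Let $s=\nu(\ba)$. If $s=0$, then $\{i ~|~ a_i=0\}$ is a cover and $\tau(\ba)=0$. So
assume $s\geq1$, and use the notation of Section \ref{sec:cost} with $r=s+1$. For a
packing $E_1,\ldots,E_s$, let $\ell_i$ be the number of indices $j$ with
$i\in E_j$, and call $i$ {\it saturated} if $\ell_i=a_i$. The saturated vertices
form a cover, since an edge avoiding them could be appended to the packing.

\medskip
{\it Step 1: Choice of the packing.} Let
\[T=\begin{cases}\{i ~|~ a_i=s\} & \text{if }\theta\leq s-2,\\
\varnothing & \text{if }\theta>s-2.\end{cases}\]
Call a vertex $i$ {\it ordinary} if $a_i\leq s$ and $i\notin T$. Let $\mu$ be the
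least number of saturated vertices of $T$ in a packing of length $s$. Set $h=s-1$
if $\mu=0$ and $\theta\leq s-2$, and set $h=s$ otherwise. This determines
$K=\kappa(h)$ and the costs \eqref{eq:cost}. Among the packings of length $s$ that
saturate exactly $\mu$ vertices of $T$, fix one that minimizes
\[\Phi=\sum_{i\text{ ordinary}}\ \sum_{j=1}^{\ell_i}v_{a_i}(j).\]
Note that every saturated vertex $i$ has $a_i\leq h$, and that Lemma
\ref{lem:cost}$(iii)$ applies when $\mu=0$.

Let $Z$ be the set of saturated vertices. If no $E_j$ contains two of them, then
$\tau(\ba)\leq\ba(Z)=\sum_j|E_j\cap Z|\leq s$, and we are done because
$\rho_{c,\omega}\geq1$. So we assume that some $E_j$ contains two saturated
vertices.

\medskip
{\it Step 2: Budgets.} We sort the vertices into four types and define numbers
$\sigma_i$ and $\beta_i$ by the table below. The number $\sigma_i$ is defined only
when $\ell_i\geq1$.
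\begin{center}
\begin{tabular}{cl|c|c}
& type of $i$ & $\sigma_i$ & $\beta_i$\\ \hline
(a) & saturated & $\sigma(a_i)$ & $g(a_i)$\\
(b) & ordinary and not saturated & $\sigma_{a_i}(\ell_i)$ & $v_{a_i}(\ell_i+1)$\\
(c) & $i\in T$ and $\ell_i=s-1$ & $\lambda-g(s)/(s-1)$ & $g(s)$\\
(d) & all others & $\lambda$ & $0$
\end{tabular}
\end{center}
By Lemmas \ref{lem:kappa} and \ref{lem:cost}, all these numbers are nonnegative. If
$\ell_i=0$, then $\beta_i=0$. If $\ell_i\geq1$, then in each of the four cases
\[\ell_i\sigma_i+(s-\ell_i)\beta_i=\ell_i\lambda.\]
Define the {\it budget} of an edge $E$ of the packing to be
\[W(E)=\sum_{i\in E}\sigma_i+(\omega-|E|)\lambda+\sum_{i\notin E}\beta_i.\]
Since $\sum_i\ell_i=\sum_j|E_j|$, we get $\sum_{j=1}^sW(E_j)=s\omega\lambda$.

\medskip
\noindent{\bf Claim.} {\it For each edge $E$ of the packing there is a cover $C$
with $g(C)\leq W(E)$. If $E$ contains two saturated vertices, the inequality can be
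taken to be strict.}

\medskip
The claim implies the theorem. Indeed, by \eqref{eq:cover} it gives
$\tau(\ba)\leq c\theta+W(E_j)$ for all $j$, with strict inequality for some $j$.
Averaging over $j$ and using \eqref{eq:total}, we get
$\tau(\ba)<c\theta+\omega\lambda=r\rho_{c,\omega}$.

\medskip
{\it Step 3: A supply of covers.} Fix an edge $E$ of the packing. Let $F$ be the
set of vertices outside $E$ of type (a) or (c), and let $b$ be the sum of $\beta_i$
over the vertices outside $E$ of type (b). Then
\begin{equation}\label{eq:outside}
\sum_{i\notin E}\beta_i=g(F)+b.
\end{equation}
For an ordinary vertex $i\in E$ write $v_i=v_{a_i}(\ell_i)$. For $D\subseteq E$ let
$v(D)$ be the sum of $v_i$ over the ordinary vertices of $D$. We show that
$F\cup D$ is a cover in each of the following situations:
\begin{enumerate}
\item[(1)] $D$ contains all saturated vertices of $E$;
\item[(2)] $D$ contains a saturated vertex of $T$;
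\item[(3)] $v(D)>b$.
\end{enumerate}
In situation (1), $F\cup D$ contains $Z$. In the other two, suppose that an edge
$E'$ is disjoint from $F\cup D$, and replace $E$ by $E'$ in the packing. No vertex
of $E'\setminus E$ has type (a), so the result is again a packing. No vertex of
$E'\setminus E$ has type (c), so no new vertex of $T$ becomes saturated. In
situation (2), the new packing saturates fewer than $\mu$ vertices of $T$, which is
impossible. In situation (3), it saturates at most $\mu$ of them, hence exactly
$\mu$, and $\Phi$ changes by at most $b-v(D)<0$. This too is impossible.

By \eqref{eq:outside}, the claim will follow once we find $D\subseteq E$ satisfying
(1), (2) or (3) with
\begin{equation}\label{eq:goal}
g(D)\leq b+\sum_{i\in E}\sigma_i+(\omega-|E|)\lambda,
\end{equation}
where the inequality is strict if $E$ contains two saturated vertices.

\medskip
{\it Step 4: Choice of $D$.} Suppose first that $\mu=0$. Then the vertices of
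$E\cap Z$ are ordinary, and there is at least one of them. Each satisfies
$v_i>q\kappa(a_i)$ by Lemma \ref{lem:cost}$(iii)$, and hence $v_i>\kappa(a_i)$
because $v_i\geq0$. If $v(E\cap Z)\leq b$, take $D=E\cap Z$. Then
\[g(D)=\sum_{i\in D}\big(\sigma_i+\kappa(a_i)\big)<\sum_{i\in D}\sigma_i+b,\]
so \eqref{eq:goal} holds strictly and we are done. Otherwise, list the vertices of
$E\cap Z$ in nonincreasing order of $a_i$. Let $p$ be the first vertex at which the
partial sum of the $v_i$ exceeds $b$, and let $D_0$ be the set of vertices
preceding $p$.

If $\mu>0$, let $p$ be a saturated vertex of $T$ and let $D_0=\varnothing$. Since
$\ell_p=s$, we have $p\in E$.

In both cases put $b'=b-v(D_0)\geq0$ and
\[Y=\{p\}\cup\{i\in E\setminus D_0 ~|~ i\text{ is ordinary and } v_i>b'\}.\]
For every $i\in Y$, the set $D_0\cup\{i\}$ satisfies (2) or (3). Choose $i_0\in Y$
with $g(a_{i_0})$ minimal, and take $D=D_0\cup\{i_0\}$.

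\medskip
{\it Step 5: Verification of \eqref{eq:goal}.} Put $\Gamma=g(a_{i_0})-b'-\sigma_p$.
Since $g(a_i)=\sigma_i+\kappa(a_i)$ for $i\in D_0$, inequality \eqref{eq:goal} is
equivalent to
\begin{equation}\label{eq:shares}
\Gamma\leq\sum_{i\in D_0}\big(v_i-\kappa(a_i)\big)
+\sum_{i\in E\setminus(D_0\cup\{p\})}\sigma_i+(\omega-|E|)\lambda.
\end{equation}
View the right side as a sum of $\omega-1$ terms: one for each vertex of
$E\setminus\{p\}$, and $\omega-|E|$ terms equal to $\lambda$. We show that each term
is at least $\Gamma/(\omega-1)$. Since $g(a_{i_0})\leq g(a_p)$ and $a_p\leq h$, we
have
\begin{equation}\label{eq:Gamma}
\Gamma\leq\kappa(a_p)-b'\leq K-b'\leq\kappa(s).
\end{equation}
There are five kinds of terms.

\smallskip
{\it Terms equal to $\lambda$.} These include the terms of the vertices of type (d)
and of the saturated vertices of $T$. Here $(\omega-1)\lambda>\kappa(s)\geq\Gamma$
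by Lemma \ref{lem:kappa}$(ii)$.

\smallskip
{\it Vertices $i$ of type {\rm(c)}.} Here $(\omega-1)\sigma_i\geq\kappa(s)\geq\Gamma$
by Lemma \ref{lem:kappa}$(iii)$.

\smallskip
{\it Vertices $i\in D_0$.} Here $\mu=0$ and $a_i\geq a_p$. Since
$(\omega-1)(q-1)=1$, Lemma \ref{lem:cost}$(iii)$ gives
\[(\omega-1)\big(v_i-\kappa(a_i)\big)>\kappa(a_i)\geq\kappa(a_p)\geq\Gamma.\]

\smallskip
{\it Ordinary vertices $i\notin D_0\cup Y$.} Here $v_i\leq b'$. We have
$(\omega-1)\sigma_i\geq K-v_i$ by \eqref{eq:cost} if $i$ is not saturated, and
$(\omega-1)\sigma_i>K-v_i$ by Lemma \ref{lem:cost}$(ii)$ if it is. Moreover
$K-v_i\geq K-b'\geq\Gamma$.

\smallskip
{\it Vertices $i\in Y\setminus\{p\}$.} By \eqref{eq:cost} and Lemma
\ref{lem:kappa}$(i)$ we have $\sigma_i\geq g(a_i)/\omega$ and
$\sigma_p>g(a_p)/\omega$. The choice of $i_0$ then gives
$\sigma_p+(\omega-1)\sigma_i>g(a_{i_0})$, so $(\omega-1)\sigma_i>\Gamma$.

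\smallskip
This proves \eqref{eq:shares}. The term of every saturated vertex other than $p$
was strictly larger than $\Gamma/(\omega-1)$. So \eqref{eq:shares} is strict when
$E$ contains two saturated vertices. The claim and the theorem follow.
\end{proof}

\begin{theorem}\label{thm:main}
Let $c,\omega\geq1$, and let $I$ be a squarefree monomial ideal of big height at
most $c$, generated in degrees at most $\omega$. Then $I^{(m)}\subseteq I^r$ for
all positive integers $m,r$ with $m/r\geq\rho_{c,\omega}$.
\end{theorem}

\begin{proof}
If $c=1$ or $\omega=1$, then $\rho_{c,\omega}=1$, and $I$ is principal or generated
by variables, so $I^{(m)}=I^m$. Assume $c,\omega\geq2$, and let
$x^{\ba}\notin I^r$. By Lemma \ref{lem:member} we have $\nu(\ba)+1\leq r$. Theorem
\ref{thm:packing} gives $\tau(\ba)<r\rho_{c,\omega}\leq m$, so
$x^{\ba}\notin I^{(m)}$. Both ideals are monomial, so the containment follows.
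\end{proof}

\section{Extremal ideals and some applications}\label{sec:applications}

We now determine when Theorem \ref{thm:main} is sharp. We then apply it to two
larger families: equidimensional ideals in a fixed number of variables, and
specializations of monomial ideals.

\subsection{The ideals of largest resurgence}

\begin{theorem}\label{thm:extremal}
Let $c,\omega\geq2$ and $N=c+\omega-1$. Let $I$ be a squarefree monomial ideal of
big height at most $c$, generated in degrees at most $\omega$. Then
$\rho_a(I)\leq\rho(I)\leq\rho_{c,\omega}$, and the following are equivalent:
\begin{enumerate}
\item[$(i)$] $\rho_a(I)=\rho_{c,\omega}$;
\item[$(ii)$] $\rho(I)=\rho_{c,\omega}$;
\item[$(iii)$] $I=I_{N,c}R$ after a permutation of the variables.
\end{enumerate}
\end{theorem}

\begin{proof}
The inequalities follow from \eqref{eq:GHVT} and Theorem \ref{thm:main}, and they
show that $(i)$ implies $(ii)$. If $(iii)$ holds, then $\alpha(I)=\omega$, and
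$\widehat\alpha(I)=N/c$ by \cite[Theorem 7.5]{B+}. So $(i)$ follows from
\eqref{eq:GHVT}.

Assume $(ii)$. Choose monomials $x^{\ba_j}\in I^{(m_j)}\setminus I^{r_j}$ with
$m_j/r_j\to\rho_{c,\omega}$. By Theorem \ref{thm:main} every ratio $m_j/r_j$ is
strictly smaller than $\rho_{c,\omega}$, so $r_j\to\infty$. The program
\eqref{eq:primal} has an optimal solution with at most $n$ nonzero entries.
Rounding it down shows that $\nu^*(\ba_j)\leq\nu(\ba_j)+n<r_j+n$.

The feasible region of \eqref{eq:dual} has finitely many vertices. After passing to
a subsequence, one vertex $\bu$ is optimal for every $\ba_j$. Consider the linear
program that minimizes $\bu^T\ba$ subject to $\ba\geq{\bf 0}$ and $\ba(B)\geq1$ for
all minimal covers $B$. The vectors $\ba_j/m_j$ are feasible, so its value is at
most $\lim_j(r_j+n)/m_j=1/\rho_{c,\omega}$. An optimal solution $\ba$ therefore
satisfies
\[0<\rho_{c,\omega}\,\nu^*(\ba)\leq\rho_{c,\omega}\,\bu^T\ba\leq1\leq\tau(\ba).\]
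Now $(iii)$ follows from the equality case of Theorem \ref{thm:fractional}.
\end{proof}

\begin{remark}
The exponent $\lceil r\rho_{c,\omega}\rceil$ of Theorem \ref{thm:main} is itself
optimal for infinitely many $r$. Suppose that $t=\omega r/N$ is an integer, so that
$r\rho_{c,\omega}=ct$. The monomial $(x_1\cdots x_N)^t/x_1$ lies in
$I_{N,c}^{(ct-1)}$. It has degree $\omega r-1$, so it does not lie in $I_{N,c}^r$.
We do not determine the optimal exponent for every $r$. For small $r$, the exponent
$(r-1)\min\{c,\omega\}+1$ from \cite{Primer,HT} can be the smaller one.
\end{remark}

\begin{remark}
The question in \cite[Section 7]{DFK} is phrased with $c$ the codimension of $I$.
For ideals of mixed height one must read $c$ as the big height, as in the matroid
bound of \cite[Section 4]{DFK}. For instance,
$I=x_4\langle x_1x_2,x_1x_3,x_2x_3\rangle$ has height one, while
$\rho_a(I)\geq\alpha(I)/\widehat\alpha(I)=6/5$.
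\end{remark}

\begin{remark}
If $I$ is generated in the single degree $\omega$, then Theorem \ref{thm:main} and
\eqref{eq:GHVT} give $\widehat\alpha(I)\geq(\omega+c-1)/c$, which is
\eqref{eq:chud}. Theorem \ref{thm:extremal} adds that, for $c,\omega\geq2$,
equality holds for no such ideal other than that of the uniform matroid.
\end{remark}

\subsection{Equidimensional unions of coordinate subspaces}

\begin{corollary}\label{cor:unmixed}
Let $I\subseteq k[x_1,\ldots,x_n]$ be a squarefree monomial ideal all of whose
minimal primes have height $c$. Then $I^{(m)}\subseteq I^r$ whenever
$m/r\geq c(n-c+1)/n$. In particular,
\[\rho(I)\leq\frac{c(n-c+1)}{n}\leq
\frac1n\left\lfloor\frac{(n+1)^2}{4}\right\rfloor.\]
For $2\leq c\leq n-1$, the first inequality is an equality only for $I=I_{n,c}$.
\end{corollary}

\begin{proof}
Let $E$ be an edge and $i\in E$. No edge is contained in $E\setminus\{i\}$, so
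$(V\setminus E)\cup\{i\}$ is a cover. Hence $c\leq n-|E|+1$. Now apply Theorems
\ref{thm:main} and \ref{thm:extremal} with $\omega=n-c+1$.
\end{proof}

The last number in Corollary \ref{cor:unmixed} is Balas's sharp bound \cite{Bal} on
the ratio of integer to fractional covers in $n$ variables. In our notation his
result compares $\tau$ with $\nu^*$, whereas the corollary compares $\tau$ with
$\nu+1$.

\subsection{Specializations}
Geramita, Harbourne, Migliore and Nagel \cite{GHMN} showed how containments pass
from monomial ideals to their specializations. Their method extends Theorem
\ref{thm:main} to unions of complete intersections. Here symbolic powers are
defined by $J^{(m)}=\bigcap_{P\in{\rm Ass}(J)}(J^mS_P\cap S)$.

\begin{corollary}
Let $I$ be as in Theorem \ref{thm:main}, and let $f_1,\ldots,f_n$ be a regular
sequence of forms of positive degree in a polynomial ring $S$ over $k$. Let
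$J\subseteq S$ be the ideal obtained from $I$ by substituting $f_i$ for $x_i$. Then
$J^{(m)}\subseteq J^r$ whenever $m/r\geq\rho_{c,\omega}$.
\end{corollary}

\begin{proof}
The map $R\to S$ given by $x_i\mapsto f_i$ is flat, so extension of ideals commutes
with finite intersections. For a minimal cover $B$ put
$Q_B=\langle f_i ~|~ i\in B\rangle$. Then $J=\bigcap_BQ_B$ and
$I^{(m)}S=\bigcap_BQ_B^m$.

Since $Q_B$ is a complete intersection, the associated primes of $Q_B^m$ are the
minimal primes of $Q_B$. Such a prime $P$ has height $|B|$, so it contains no $f_i$
with $i\notin B$. Hence $JS_P=Q_BS_P$, and $P$ is a minimal prime of $J$. It
follows that $J^{(m)}\subseteq Q_B^m$ for every $B$. By Theorem \ref{thm:main},
$J^{(m)}\subseteq I^{(m)}S\subseteq I^rS=J^r$.
\end{proof}

\end{document}
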